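\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{leftmargin=3.2em,itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\diam}{\operatorname{diam}}

\title{A Short Existence Proof for Connective Constants\\ on Nested Fractal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Qiu and Wang that the one-sided graph
of a Lindstr\o m nested fractal has a connective constant \(\mu\). The theorem
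follows from Fekete's lemma and one inequality, in which the number \(c_n\) of
rooted self-avoiding walks occurs linearly and at a single length. The proof
does not need the one-point intersection condition. We also recover the
identification of \(\log\mu\) with the critical inverse temperature, and the
conditional polynomial bounds on \(c_n/\mu^n\), without constructing a
renormalization map.
\end{abstract}

\tableofcontents

\section{Introduction}

The exponential growth rate of the number of self-avoiding walks on a graph is
its \emph{connective constant}. On a transitive lattice this rate exists
because the counts are submultiplicative~\cite{HM54}; see~\cite{MS93} for the
general theory. On an arbitrary graph of bounded degree, submultiplicativity
applies to the supremum of the counts over all starting vertices.
Hammersley~\cite{Ham57} showed that on a connected quasi-transitive graph the
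counts from a fixed vertex grow at the same rate as this supremum.

Fractal graphs are in general not quasi-transitive. The Sierpi\'nski gasket
was analyzed through an exact renormalization by Hattori, Hattori and
Kusuoka~\cite{HHK90}, and Hattori and Kusuoka~\cite{HK92} used that analysis to
obtain its connective constant, with polynomial corrections. For the
three-dimensional gasket see~\cite{HHK93}. Qiu and Wang~\cite{QW26} recently
proved existence for nested fractals by a geometric argument. They cut a walk
into boundedly many pieces and move every piece to the root. They then control
the reassembly of the pieces by counting isometric images of a polygonal path.
This gives a convolution inequality, from which they extract a lower bound on
the rooted count at some uncontrolled length, and finally they transfer that
bound to the desired length.

In this paper we move only one subwalk to the root, and we fix its length in
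advance. Let \(c_n\) count the \(n\)-step self-avoiding walks from the root,
and let \(u_n\) be the supremum of such counts over all starting vertices. For
a suitable constant \(Q\), every self-avoiding walk of \(Qn\) steps contains a
copy of an \(n\)-step walk from the root. Choosing this copy \emph{first}, and
growing the rest of the walk from its two ends, gives
\begin{equation}
  u_{Qn}\le C\,n^d\,c_n\sum_{i+j=(Q-1)n}u_iu_j ,
  \label{eq:key}
\end{equation}
where \(d\) is the dimension of the ambient space. Since
\(u_k=\mu^{k}e^{o(k)}\) by Fekete's lemma, \eqref{eq:key} says that
\(c_n\ge\mu^ne^{-o(n)}\), which is the existence theorem. The count of
isometric images, the convolution inequality and the extraction argument
\cite[Lemma~3.2, Proposition~3.3, Lemma~3.6]{QW26} are all bypassed.

Several ingredients come from earlier work, and we prove them here in the form
we need. From~\cite{QW26} we take the cutting of a walk inside a smallest cell
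containing it, the observation that one piece is long, and the use of
reflections to reach the root. Localization by a smallest cell goes back
to~\cite{HK92}. Counting a walk outward from an intermediate vertex, at a
polynomial cost, is a device used on quasi-transitive graphs by Grimmett,
Holroyd and Peres~\cite[Section~5]{GHP14}, who relate their argument
to~\cite{Ham57}.

We now fix the setting, which is that of~\cite{QW26}. Let \(M\ge2\) and
\(\cI=\{0,\dots,M-1\}\). Let \(\Psi_i\), \(i\in\cI\), be similitudes of
\(\R^d\) with a common ratio \(\lambda^{-1}<1\), and let \(K\) be their
attractor. Denote by \(V_0\) the set of \emph{essential} fixed points: a fixed
point \(p\) of one of the maps belongs to \(V_0\) when
\(\Psi_k(p)=\Psi_\ell(p')\) for some such fixed point \(p'\) and some
\(k\ne\ell\). We assume \(b:=\#V_0\ge2\). For a word
\(\alpha=\alpha_1\cdots\alpha_r\) over \(\cI\), of length \(|\alpha|=r\ge0\),
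put \(\Psi_\alpha=\Psi_{\alpha_1}\circ\dots\circ\Psi_{\alpha_r}\). For distinct
\(x,y\in V_0\), let \(\mathscr R_{x,y}\) be the hyperplane reflection that
exchanges \(x\) and \(y\).

\begin{definition}[Nested fractal~\cite{Lin90}]
We call \(K\) a \emph{nested fractal} when it has these four properties.
\begin{enumerate}[label=\textup{(NF\arabic*)}]
\item For some nonempty bounded open set \(\mathcal U\), the sets
  \(\Psi_i(\mathcal U)\) are pairwise disjoint subsets of \(\mathcal U\).
\item \(K\) is connected.
\item Each \(\mathscr R_{x,y}\) permutes the pairs
  \((\Psi_\alpha(K),\Psi_\alpha(V_0))\), \(\alpha\in\cI^r\), for every
  \(r\ge1\), and maps \(V_0\) onto itself.
\item \(\Psi_i(K)\cap\Psi_j(K)=\Psi_i(V_0)\cap\Psi_j(V_0)\) whenever
  \(i\ne j\).
\end{enumerate}
\end{definition}

The proofs in~\cite{QW26} also use the \emph{one-point intersection
condition}, which requires \(\Psi_\alpha(V_0)\) and \(\Psi_{\alpha'}(V_0)\) to
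share at most one point for distinct words of equal length. As noted there,
this condition is not known to follow from (NF1)--(NF4). We do not assume it.

Let \(\delta_0\) be the least distance between two distinct points of \(V_0\),
and let \(F_0\) be the graph on \(V_0\) whose edges are the pairs at distance
\(\delta_0\). Fix a root \(O\in V_0\), with the maps numbered so that
\(\Psi_0(O)=O\). Define
\begin{equation}
  F_m=\bigcup_{\alpha\in\cI^m}\Psi_0^{-m}\Psi_\alpha(F_0),
  \qquad
  \partial F_m=\Psi_0^{-m}(V_0),
  \qquad
  F_\infty=\bigcup_{m\ge0}F_m .
  \label{eq:graphs}
\end{equation}
All edges of \(F_\infty\) have Euclidean length \(\delta_0\). Let \(D\) be the
supremum of its vertex degrees, and let \(c_{a,n}\) be the number of \(n\)-step
self-avoiding walks in \(F_\infty\) from the vertex \(a\). Thus
\[
  c_n=c_{O,n},\qquad u_n=\sup_a c_{a,n},\qquad c_0=u_0=1 .
\]
The main result is \cite[Theorem~1]{QW26}, now under (NF1)--(NF4) alone.

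\begin{theorem}
\label{thm:main}
For every nested fractal, the following limits exist and satisfy
\[
  \mu:=\lim_{n\to\infty}c_n^{1/n}
  =\lim_{n\to\infty}u_n^{1/n}
  =\inf_{n\ge1}u_n^{1/n},
  \qquad
  1\le\mu\le D-1<\infty .
\]
\end{theorem}

The same tools give its companion \cite[Theorem~2]{QW26}. Let \(\bZ_m(\beta)\)
be the boundary-state partition vector of \(F_m\), whose definition is recalled
in Section~\ref{sec:critical}, and set
\[
  \cB=\Bigl\{\beta\ge0:\ \sup_{m\ge0}\|\bZ_m(\beta)\|_\infty<\infty\Bigr\},
  \qquad
  \beta_{\mathrm c}=\inf\cB .
\]

\begin{theorem}
\label{thm:critical}
For every nested fractal, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\beta_{\mathrm c}=\log\mu<\infty\).
\item If \(\beta_{\mathrm c}\in\cB\), then
  \(A^{-1}n^{-p}\mu^n\le c_n\le An^p\mu^n\) for some \(A\ge1\), some
  \(p\ge0\), and all \(n\ge1\).
\end{enumerate}
\end{theorem}

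Section~\ref{sec:cells} collects the elementary geometry of \(F_\infty\).
Section~\ref{sec:existence} proves \eqref{eq:key} and Theorem~\ref{thm:main}.
Section~\ref{sec:critical}, which is not needed for the existence theorem,
proves Theorem~\ref{thm:critical}. We do not revisit the results
of~\cite{QW26} on polygonal gaskets and ratio limits.

\section{Cells of nested fractal graphs}
\label{sec:cells}

The facts in this section are versions of those in
\cite[Section~2 and Lemma~3.1]{QW26}. For \(m\ge0\) and a word \(\alpha\), the
map \(S_{m,\alpha}=\Psi_0^{-(m+|\alpha|)}\Psi_\alpha\Psi_0^m\) is an isometry.
We call
\[
  \Delta_{m,\alpha}=S_{m,\alpha}(F_m),
  \qquad
  \partial\Delta_{m,\alpha}=S_{m,\alpha}(\partial F_m)
\]
a \emph{cell of level \(m\)}, or \emph{\(m\)-cell}, and its \emph{boundary}.
Boundary points are vertices of the cell, because each point of \(V_0\) is
fixed by some \(\Psi_i\). Since \(S_{m,0\alpha}=S_{m,\alpha}\), we identify the
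labels \((m,0\alpha)\) and \((m,\alpha)\). Apart from this, cells are
distinguished by their labels.

By \eqref{eq:graphs}, \(\Delta_{m+1,\alpha}\) is the union of its \(M\)
\emph{children} \(\Delta_{m,\alpha i}\), \(i\in\cI\). In particular, \(F_m\) is
a child of \(F_{m+1}\). Each cell is a child of exactly one cell. Hence the
\emph{ancestors} of a cell, among which we count the cell itself, form an
increasing sequence of graphs. This sequence eventually agrees with \((F_r)\),
so all cells are subgraphs of \(F_\infty\).

\begin{proposition}
\label{prop:cells}
Cells have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A vertex common to two children of a cell lies on the boundary of both.
\item If \(\Delta\) is an \(m\)-cell and \(z\in\partial\Delta\), some graph
  isomorphism \(\Delta\to F_m\) sends \(z\) to \(O\).
\item There is a constant \(C_0\) such that, for every vertex \(a\) and every
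  \(R\ge0\), at most \(C_0(R+1)^d\) pairs \((\Lambda,z)\) consist of a
  \(0\)-cell \(\Lambda\) and a vertex \(z\) of \(\Lambda\) with
  \(|z-a|\le R\delta_0\).
\end{enumerate}
\end{proposition}

\begin{proof}
(i) One similitude maps, for all \(i\), the vertex set of the \(i\)-th child
into \(\Psi_i(K)\) and its boundary onto \(\Psi_i(V_0)\). Apply (NF4).

(ii) We may assume that \(\Delta=F_m\) and \(z=\Psi_0^{-m}(q)\) with
\(q\in V_0\setminus\{O\}\). Two points are adjacent in \(\Psi_0^m(F_m)\)
exactly when they lie in a common set \(\Psi_\alpha(V_0)\), \(|\alpha|=m\), at
distance \(\lambda^{-m}\delta_0\). By (NF3), \(\mathscr R_{q,O}\) is an
automorphism of this graph, so \(\Psi_0^{-m}\mathscr R_{q,O}\Psi_0^m\) is the
required map.

(iii) Attach to the \(0\)-cell \(\Delta_{0,\alpha}\) the set
\(S_{0,\alpha}(\mathcal U)\). These sets have equal positive volume. They are
pairwise disjoint by (NF1), as one sees by padding two words with initial zeros
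to the same length. If the cell has a vertex within \(R\delta_0\) of \(a\), its
set lies within \(R\delta_0+\diam(\mathcal U\cup V_0)\) of \(a\). Compare
volumes, and note that a \(0\)-cell has \(b\) vertices.
\end{proof}

\begin{proposition}
\label{prop:elementary}
We have \(D<\infty\), and \(1\le c_n\le u_n\le D(D-1)^{n-1}\) for \(n\ge1\).
\end{proposition}

\begin{proof}
Every edge lies in a \(0\)-cell, so Proposition~\ref{prop:cells}(iii) with
\(R=0\) gives \(D\le bC_0\). The upper bound on \(u_n\) counts
non-backtracking walks. The vertex set of \(F_\infty\) is unbounded, so
shortest paths from \(O\) give \(c_n\ge1\) once every \(F_m\) is known to be
connected.

The reflections are automorphisms of \(F_0\) that can carry any vertex to any
other, so no vertex is isolated. Suppose \(F_0\) is disconnected, and take a
closest pair \(x,y\) in different components. Let \(z\) be a neighbor of \(x\).
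Then \(|y-z|\ge|x-y|\), and \(x'=\mathscr R_{y,z}(x)\) is a neighbor of \(y\).
Since \(|x-x'|\) is twice the distance from \(x\) to the bisector of \(y\) and
\(z\),
\[
  |x-x'|=\frac{|x-y|^2-|x-z|^2}{|y-z|}<|x-y| ,
\]
against the choice of \(x,y\). So \(F_0\) is connected. By (NF2), the
intersection graph of the compact sets \(\Psi_i(K)\) is connected. By (NF4),
intersecting sets correspond to children of \(F_{m+1}\) with a common vertex.
Induction on \(m\) finishes the proof.
\end{proof}

\section{The connective constant}
\label{sec:existence}

We first show that walks starting on the boundary of a cell cannot be avoided,
and that they are not much more numerous than walks from \(O\). We then deduce
\eqref{eq:key} and the theorem. Throughout, \(Q=Mb+1\).

\subsection{Anchored walks}

A self-avoiding walk is \emph{anchored} in a cell \(\Delta\) if it is a walk in
the graph \(\Delta\) and starts in \(\partial\Delta\). An initial segment of an
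anchored walk is anchored.

The \emph{junctions} of a cell \(\Delta\) of positive level are the boundary
vertices of its children. There are at most \(Q-1\) of them. By
Proposition~\ref{prop:cells}(i), a walk in \(\Delta\) can pass from one child
to another only at a junction, and a junction lies on the boundary of every
child that contains it. Therefore:
\begin{equation}
  \parbox{.84\textwidth}{a walk in \(\Delta\) with no junction among its
  interior vertices lies in a single child, and any endpoint that is a junction
  lies on the boundary of that child.}
  \label{eq:child}
\end{equation}

\begin{lemma}
\label{lem:cut}
Every self-avoiding walk of positive length can be cut into at most \(Q\)
pieces of positive length, each of which is an anchored walk or the reversal of
one.
\end{lemma}

\begin{proof}
Take a cell \(\Delta\) of least level that contains the walk. If the level is
\(0\), all vertices of \(\Delta\) are boundary vertices and the walk is
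anchored. Otherwise, cut the walk at each interior vertex that is a junction of
\(\Delta\). There are at most \(Q-1\) cuts, by self-avoidance. There is at
least one, by \eqref{eq:child} and the minimality of the level. So every piece
has a junction as an endpoint, and \eqref{eq:child} applies to it.
\end{proof}

\begin{lemma}
\label{lem:count}
For every vertex \(a\), every \(R\ge0\) and every \(n\ge1\), at most
\(C_0(R+1)^d\,c_n\) anchored \(n\)-step walks start within distance
\(R\delta_0\) of \(a\).
\end{lemma}

\begin{proof}
For each such walk, with starting point \(z\), choose a cell \(\Delta\) in
which it is anchored, and a \(0\)-cell \(\Lambda\ni z\) that has \(\Delta\) as
an ancestor. By Proposition~\ref{prop:cells}(iii), at most \(C_0(R+1)^d\) pairs
\((\Lambda,z)\) occur. Consider the finitely many walks with a given pair.
Their cells \(\Delta\) are ancestors of \(\Lambda\), so the highest of these
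cells contains all the walks, and it has \(z\) on its boundary. By
Proposition~\ref{prop:cells}(ii), there are at most \(c_n\) such walks.
\end{proof}

\subsection{A linear inequality and the limit}

\begin{proposition}
\label{prop:key}
Inequality \eqref{eq:key} holds for all \(n\ge1\), with \(C=2C_0(Q+1)^d\) and
the sum taken over \(i,j\ge0\).
\end{proposition}

\begin{proof}
Let \(w\) be a self-avoiding walk of \(Qn\) steps from \(a\). One of its pieces
in Lemma~\ref{lem:cut} has at least \(n\) steps. Hence \(w\) or its reversal is
a concatenation \(w'\eta\,w''\) in which \(\eta\) is anchored and has exactly
\(n\) steps. There are two choices of orientation. By Lemma~\ref{lem:count}
with \(R=Qn\), there are at most \(C_0(Qn+1)^dc_n\) choices of \(\eta\). The
lengths \(i,j\) of \(w',w''\) add up to \((Q-1)n\). Read outward from the two
ends of \(\eta\), these walks can be chosen in at most \(u_iu_j\) ways. The
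resulting bound on \(c_{a,Qn}\) does not depend on \(a\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Splitting a walk after \(i\) steps gives \(u_{i+j}\le u_iu_j\). By Fekete's
lemma, \(u_n^{1/n}\) converges to \(\mu:=\inf_{n\ge1}u_n^{1/n}\), and
\(1\le\mu\le D-1<\infty\) by Proposition~\ref{prop:elementary}. Consequently
\[
  \theta(n):=\max_{0\le k\le n}u_k\mu^{-k}=e^{o(n)} .
\]
The left side of \eqref{eq:key} is at least \(\mu^{Qn}\). The sum on the right
has at most \(Qn\) terms, each at most \(\mu^{(Q-1)n}\theta(Qn)^2\). Together
with \(c_n\le u_n\), this gives
\begin{equation}
  \frac{1}{CQ\,n^{d+1}\,\theta(Qn)^2}
  \le\frac{c_n}{\mu^n}\le\theta(n),
  \qquad n\ge1 .
  \label{eq:two-sided}
\end{equation}
Hence \(c_n^{1/n}\to\mu\).
\end{proof}

\section{The critical inverse temperature}
\label{sec:critical}

In view of \eqref{eq:two-sided}, the main task in proving
Theorem~\ref{thm:critical} is to bound \(u_n\) from above. We follow the
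localization method of \cite{HK92} and \cite[Section~4]{QW26}, with one scalar
inequality in place of the exact recursions for unmarked and marked states.

\begin{definition}[Boundary states~{\cite[Definition~4.1]{QW26}}]
A \emph{boundary forest} of \(F_m\) is a nonempty union of vertex-disjoint
paths in \(F_m\), each having at least one edge and both ends in
\(\partial F_m\). Its \emph{state} is the graph on a subset of \(V_0\) obtained
by joining boundary vertices that are visited consecutively along one of the
paths, and then applying \(\Psi_0^m\). A forest or walk with \(\ell\) edges has
\emph{weight} \(e^{-\beta\ell}\). The vector \(\bZ_m(\beta)\) lists, for each
state, the total weight of the boundary forests of \(F_m\) with that state.
\end{definition}

The number of states is bounded independently of \(m\). So a number
\(\beta\ge0\) lies in \(\cB\) if and only if the total weight \(Z_m(\beta)\) of
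all boundary forests of \(F_m\) is bounded in \(m\). We make no other use of
states.

\subsection{An upper bound for the uniform counts}

\begin{proposition}
\label{prop:upper}
If \(\beta\in\cB\), there are \(B\ge1\) and \(s\ge0\) such that
\(u_ne^{-\beta n}\le Bn^s\) for all \(n\ge1\).
\end{proposition}

\begin{proof}
Put \(P=\sup_mZ_m(\beta)\). Let \(W_m\) be the total weight of the
self-avoiding walks in \(F_m\) from \(O\), including the walk of length zero.
The root is a junction of \(F_{m+1}\). Cutting a walk counted by \(W_{m+1}\) at
the junctions of \(F_{m+1}\) gives fewer than \(Q\) pieces that join two
junctions, followed by a last piece, possibly of length zero, that starts at a
junction. By \eqref{eq:child}, each piece is anchored in one of the \(M\)
children. A piece of the first kind is a copy of a boundary forest of \(F_m\),
so, given its starting point, its possibilities have total weight at most
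\(MP\). Given its starting point, the last piece contributes at most \(MW_m\),
by Proposition~\ref{prop:cells}(ii). Thus
\begin{equation}
  W_{m+1}\le\kappa W_m,
  \qquad
  \kappa=M\sum_{k=0}^{Q-1}(MP)^k .
  \label{eq:scalar}
\end{equation}

Choose \(m_0\) so that \(F_{m_0}\) contains all edges at \(O\), and let
\(m=\max\{m_0,\lceil\log_\lambda n\rceil\}\). Every walk from \(O\) with at
most \(n\) steps lies in \(F_m\). Indeed, suppose it lies in \(F_{k+1}\) but
not in \(F_k\), where \(k\ge m\). By Proposition~\ref{prop:cells}(i), its first
edge outside \(F_k\) starts at some \(z\in\partial F_k\), and \(z\ne O\)
because \(k\ge m_0\). Then \(|z-O|\ge\lambda^k\delta_0\ge n\delta_0\), so
\(n\) steps were already used to reach \(z\), a contradiction. By
\eqref{eq:scalar},
\[
  \sum_{\ell=1}^n c_\ell e^{-\beta\ell}\le W_m\le\kappa^mW_0 ,
\]
and the right side is bounded by a polynomial in \(n\).

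Finally, apply Lemma~\ref{lem:cut} to the \(n\)-step self-avoiding walks from a
vertex \(a\). By Lemma~\ref{lem:count} with \(R=n\), all walks that can occur
as pieces have total weight at most
\[
  T_n=2C_0(n+1)^d\sum_{\ell=1}^nc_\ell e^{-\beta\ell}.
\]
Hence \(c_{a,n}e^{-\beta n}\le T_n+T_n^2+\dots+T_n^Q\), which is bounded by a
polynomial in \(n\) that does not depend on \(a\).
\end{proof}

\subsection{The critical identity and polynomial bounds}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
(i) If \(\beta\in\cB\), Proposition~\ref{prop:upper} gives
\(\beta\ge\log\mu\). Conversely, let \(\beta>\log\mu\). Orient the paths of
each boundary forest of \(F_m\). Assign to each of the \(b\) boundary vertices
the path that starts there, or the walk of length zero if there is none. These
\(b\) walks determine the forest, so
\[
  Z_m(\beta)\le\Bigl(\sum_{n\ge0}u_ne^{-\beta n}\Bigr)^b<\infty
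\]
uniformly in \(m\). Thus \((\log\mu,\infty)\subset\cB\subset[\log\mu,\infty)\).

(ii) Proposition~\ref{prop:upper} at \(\beta=\beta_{\mathrm c}=\log\mu\) gives
\(\theta(n)\le Bn^s\) for \(n\ge1\). Both bounds now follow from
\eqref{eq:two-sided}, with \(p=d+1+2s\).
\end{proof}

\begin{thebibliography}{9}

\bibitem{GHP14}
G.~R. Grimmett, A.~E. Holroyd and Y.~Peres,
Extendable self-avoiding walks,
\emph{Ann. Inst. Henri Poincar\'e D} \textbf{1} (2014), 61--75;
arXiv:1307.7132.

\bibitem{Ham57}
J.~M. Hammersley,
Percolation processes II. The connective constant,
\emph{Proc. Cambridge Philos. Soc.} \textbf{53} (1957), 642--645.

\bibitem{HM54}
J.~M. Hammersley and K.~W. Morton,
Poor man's Monte Carlo,
\emph{J. Roy. Statist. Soc. Ser. B} \textbf{16} (1954), 23--38.

\bibitem{HHK90}
K.~Hattori, T.~Hattori and S.~Kusuoka,
Self-avoiding paths on the pre-Sierpinski gasket,
\emph{Probab. Theory Related Fields} \textbf{84} (1990), 1--26.

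\bibitem{HHK93}
K.~Hattori, T.~Hattori and S.~Kusuoka,
Self-avoiding paths on the three dimensional Sierpinski gasket,
\emph{Publ. Res. Inst. Math. Sci.} \textbf{29} (1993), 455--509.

\bibitem{HK92}
T.~Hattori and S.~Kusuoka,
The exponent for the mean square displacement of self-avoiding random walk on
the Sierpinski gasket,
\emph{Probab. Theory Related Fields} \textbf{93} (1992), 273--284.

\bibitem{Lin90}
T.~Lindstr\o m,
Brownian motion on nested fractals,
\emph{Mem. Amer. Math. Soc.} \textbf{83} (1990), no.~420.

\bibitem{MS93}
N.~Madras and G.~Slade,
\emph{The Self-Avoiding Walk}, Birkh\"auser, Boston, 1993.

\bibitem{QW26}
H.~Qiu and Y.~Wang,
Connective constants on nested fractal graphs,
arXiv:2608.03497 (2026).

\end{thebibliography}

\end{document}
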